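# The Lie correspondence for finite-dimensional higher Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demessie and Sämann showed that Ševera's differentiation sends Schommer-Pries' string 2-group to a string Lie 2-algebra, with an undetermined constant. We identify the derivative of every finite-dimensional Lie ∞-group: it is the unique L∞-algebra whose Henriques integral is the ∞-connected cover of the group. We also prove that Henriques' integration is fully faithful. It follows that a Lie n-algebra is the derivative of a Lie n-group exactly when its periods are discrete, and that such algebras are equivalent to n-connected Lie n-groups. For the string 2-group we obtain the exact constant and a universal property.

## 1. Introduction

A *Lie ∞-groupoid* is a simplicial manifold $Z$, finite-dimensional in each degree, whose horn maps $Z_m\to Z(\Lambda^m_i)$ are surjective submersions. It is a *Lie ∞-group* if $Z_0$ is a point, and a *Lie n-group* if in addition the horn maps are diffeomorphisms for $m>n$. Lie 1-groups are the nerves $NG$ of Lie groups. The smooth 2-groups of [SP, DS] correspond to Lie 2-groups [Z].

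Ševera [Še] attaches to a Lie ∞-group $X$ an L∞-algebra $\operatorname{Lie}X$. Henriques [H] attaches to an L∞-algebra $L$ an infinite-dimensional Kan simplicial manifold $\int L$.

### Previous results

- Demessie and Sämann [DS, §5] differentiate the string 2-group of [SP]. They obtain $\mathfrak g\oplus\mathfrak u(1)[1]$ with $\mu_3(x,y,z)=k(x,[y,z])$ for some $k\in\mathbb R$, where $(\,,)$ is the Killing form.
- Li, Ryvkin, Wessel and Zhu [LRWZ] and Cabrera and del Hoyo [CH] prove that Ševera's functor is representable in general. The latter also prove a van Est theorem. Rogers [R] constructs a differentiation functor using formal groupoids.
- For a Lie n-algebra $L$ with $n\ge2$, let $G$ be the simply connected group of $H_0L$. Henriques defines a map $\partial_n:\pi_{n+1}G\to H_{n-1}L$, whose image we call the *period group* $P(L)$. He shows that the particular object $\tau_{\le n}\int L$ is a simplicial manifold if and only if $P(L)$ is discrete.
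- Rogers and Wolfson [RW] construct finite-dimensional models of $\int L$, and of $\tau_{\le n}\int L$ when $P(L)$ is discrete. They announce a sequel showing that the functor of [R] is left inverse to integration and satisfies Lie's second theorem. I know of no available proof of these statements.
- Noohi [No] proves Lie's second theorem for finite-dimensional crossed modules. Nuiten [Nu] proves a van Est theorem and a version of Lie's second theorem for derived stacks, with differentiation defined through formal moduli problems.

### New results

Let $\mathbf H$ be the ∞-category of smooth ∞-stacks. A Lie ∞-group is a pointed object of $\mathbf H$, and homomorphisms are pointed maps in $\mathbf H$. Let $|X|$ be the homotopy type of $X$ and $\Pi X$ the constant stack on $|X|$. Put
$$\widetilde X=\operatorname{fib}(X\to\Pi X).$$
The fibre of $\widetilde X\to X$ is the constant stack on the loop space $\Gamma X$ of $|X|$. For example, $\Gamma NG\simeq G$. We call $X$ *n-connected* or *contractible* if $\Gamma X$ is.

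Let $\mathcal L$ be the ∞-category of real L∞-algebras $L=L_0\oplus L_1\oplus\cdots$ with each $L_i$ finite-dimensional. Lie n-algebras are those concentrated in degrees below $n$.

**Theorem A.**
1. The functor $\int:\mathcal L\to\mathbf H_*$ is fully faithful.
2. For every Lie ∞-group $X$ there is an equivalence $\int\operatorname{Lie}X\simeq\widetilde X$, natural in simplicial maps.
3. For $K\in\mathcal L$ there is a natural equivalence $\operatorname{Map}_*(\int K,X)\simeq\operatorname{Map}(K,\operatorname{Lie}X)$.

By (1) and (2), the assignment $X\mapsto\int^{-1}\widetilde X$ extends Ševera's functor to all homomorphisms. Part (3) says that $\int K$ is the universal integration of $K$. For a Lie algebra $K$, this universality is recorded as a conjecture in [CZ].

**Theorem B.** Let $n\ge2$.
1. Lie is an equivalence from contractible Lie ∞-groups to $\mathcal L$, with inverse $\int$.
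2. If $X$ is an n-connected Lie ∞-group and $Y$ is a Lie n-group, then $\operatorname{Map}_*(X,Y)\to\operatorname{Map}(\operatorname{Lie}X,\operatorname{Lie}Y)$ is an equivalence.
3. A Lie n-algebra $L$ is quasi-isomorphic to the derivative of some Lie n-group if and only if $P(L)$ is discrete. Lie is an equivalence from n-connected Lie n-groups to Lie n-algebras with discrete periods.

Part (2) is the counterpart, for Ševera's functor, of the theorems of Noohi and Nuiten. Part (3) upgrades Henriques' obstruction from one construction to all Lie n-groups. In particular, the Lie 2-algebra of [H, Ex. 7.10] is not the derivative of any smooth 2-group.

Now let $G$ be a compact connected Lie group and $T=\mathfrak t/\Lambda$ a connected abelian Lie group. A Segal–Mitchison class $\lambda\in H^{n+1}_{\rm SM}(G,T)$ is a map $NG\to B^{n+1}T$ in $\mathbf H$. The map $\Gamma\lambda:G\to K(\Lambda,n+1)$ defines a class $\sigma(\lambda)\in H^{n+1}(G;\Lambda)$. For $n=2$, the fibre of $\lambda$ is Schommer-Pries' extension.

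**Theorem C.** Let $n\ge2$, and let $X_\lambda$ be a Lie ∞-group presenting the fibre of $\lambda$. Let $\mu$ be the bi-invariant $\mathfrak t$-valued form representing $\sigma(\lambda)$. Then $\operatorname{Lie}X_\lambda$ is quasi-isomorphic to $\mathfrak g\oplus\mathfrak t[n-1]$ with the Lie bracket of $\mathfrak g$ and the $(n+1)$-ary bracket $\pm\mu$. The quasi-isomorphism respects the canonical identifications of the homology with $\mathfrak g$ and $\mathfrak t$. The sign depends only on conventions.

**Corollary D.** Let $G$ be compact, simple and simply connected, with dual Coxeter number $h^\vee$. Let $T=\mathbb R/\mathbb Z$, and let $\lambda\in H^3_{\rm SM}(G,T)\cong\mathbb Z$ have level $\ell$. The constant of [DS] is
$$k=\pm\frac{\ell}{16\pi^2h^\vee}.$$
For $\ell=1$, the 2-group $\operatorname{String}(G)=X_\lambda$ is, up to equivalence, the only 2-connected Lie 2-group with this Lie 2-algebra. For every Lie 2-group $Y$, differentiation gives a bijection
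$$\pi_0\operatorname{Map}_*(\operatorname{String}(G),Y)\cong\operatorname{Hom}_{\rm Lie}(\mathfrak g,H_0\operatorname{Lie}Y).$$

Theorem A(2) rests on a non-abelian Poincaré lemma for all Lie ∞-groups; strict 2- and 3-groups were treated in [DS2]. The view of flat forms as a homotopy fibre comes from Schreiber [Sc]. The proof of A(1) adapts the Hirsch lemma of rational homotopy theory, and Proposition 8 is a smooth form of a statement of Sullivan [Su, §8].

## 2. Conventions and quoted results

Components of a manifold may have different dimensions. Write $\mathbb A^m=\{t_0+\dots+t_m=1\}\subset\mathbb R^{m+1}$. Let $\Omega_{U,M}$ be the algebra of differential forms on $U\times M$ along the fibres of the projection to $U$. Let $\Omega_{a,b}$ be the algebra of germs at the origin of such forms on $\mathbb R^a\times\mathbb R^b$.

### 2.1 Stacks

Let Cart be the site of manifolds diffeomorphic to some $\mathbb R^a$. Then $\mathbf H$ consists of sheaves of spaces on Cart. We present its objects by simplicial presheaves, and equivalences are detected on stalks. Put
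$$\Pi Y(U)=\operatorname{diag}Y(U\times\mathbb A^\bullet).$$
We use the following standard facts [Sc, Bu].

- $\Pi Y$ is objectwise equivalent to the constant presheaf on $|Y|=\operatorname{hocolim}_{\mathrm{Cart}^{op}}Y$.
- Constant presheaves are sheaves, and $Y\to\Pi Y$ is the reflection of $\mathbf H$ onto them.
- $\Pi$ preserves colimits and finite products.
- The presheaves $NG$, for a Lie group $G$, and $B^rV$, for a vector space $V$, are sheaves.

In particular,
$$\operatorname{Map}_*(Y,\widetilde X)\simeq\operatorname{Map}_*(Y,X)\quad\text{if }\Pi Y\simeq *.\tag{1}$$

For a simplicial presheaf $F$ on $\mathrm{Cart}\times\mathrm{Cart}$, put $\Sigma F(U)=\operatorname{diag}F(U,\mathbb A^\bullet)$. Stalks of $F$ are taken at the origins of the spaces $\mathbb R^a\times\mathbb R^b$.

**Lemma 1.** $\Sigma$ sends stalkwise equivalences to equivalences in $\mathbf H$. It sends stalkwise fibre sequences $F\to E\to B$, with $B$ pointed and stalkwise connected, to fibre sequences. The functors $\Pi$ and $Y\mapsto\widetilde Y$ also preserve pointed fibre sequences with stalkwise connected base.

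*Proof.* Since $\Sigma F(U)\simeq|F(U,-)|$, the functor $\Sigma$ is left adjoint to $p^*$, where $p^*Y(U,M)=Y(U)$. If $Y$ is a sheaf, then $p^*Y$ is a sheaf in each variable.

Presheaves that are sheaves in each variable form an ∞-topos $\mathbf H_2$. Its objects restrict to ordinary sheaves on the finite-dimensional manifolds $U\times M$, so its equivalences are detected on stalks [Lu, §7.2 and Prop. 7.3.3.9]. Hence $\Sigma$ descends to a colimit-preserving functor $\mathbf H_2\to\mathbf H$. It visibly preserves finite products.

In a fibre sequence as stated, $B$ is the bar construction of its loop group, and $E$ is the bar construction of the action of that group on $F$. Any functor between ∞-topoi that preserves colimits and finite products preserves this description. This covers $\Sigma$ and $\Pi$. The claim for $\widetilde Y$ follows by taking fibres. ∎

### 2.2 L∞-algebras

The Chevalley–Eilenberg algebra $CE(L)$ is free on the spaces $L_i^*$, placed in degree $i+1$. Let $CE^+$ be its part of positive degree, and let $\Omega^{\rm pol}_q$ denote polynomial forms on $\mathbb A^q$. The mapping spaces of $\mathcal L$ are the usual ones:
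$$\operatorname{Map}(K,L)_q=\operatorname{Hom}_{\rm cdga}\big(CE(L),\ \mathbb R\oplus (CE^+(K)\otimes\Omega^{\rm pol}_q)\big).$$
They are inverse limits of Maurer–Cartan spaces of nilpotent algebras. So they are Kan complexes, and strict surjections $L'\to L$ induce Kan fibrations [G, Prop. 4.7].

Every $L$ is isomorphic to the product of a minimal algebra and an acyclic abelian one [K, §4]. Consequently quasi-isomorphisms are homotopy equivalences.

For a finite-dimensional $H_0K$-module $V$, write $CE(K;V)$ for the complex with coefficients in $V$. A cocycle $c\in CE^{r+1}(K;V)$, with $r\ge1$, defines an *elementary extension* $K'\to K$. Its algebra is $CE(K')=CE(K)\otimes S(V^*)$, where $S(V^*)$ is the free graded-commutative algebra on $V^*$ in degree $r$. The tautological element $\beta\in V^*\otimes V$ has twisted differential $c$. The kernel is the abelian algebra $V[r-1]$.

If $L$ is minimal, it is the limit of the tower $L^{(j)}=L/L_{\ge j}$. Here $L^{(1)}=H_0L$, and each step is an elementary extension.

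### 2.3 Ševera's functor

Let $A$ be $\Omega_{U,M}$ or $\Omega_{a,b}$. Adjoin variables $\theta_i$ of degree $-1$ with $d\theta_i=1$, and put
$$\mathsf D^mA=\{\text{cocycles of degree }0\text{ in }A[\theta_0,\dots,\theta_m]\}.$$
This is a cosimplicial $C^\infty$-ring. With $\eta_i=\theta_i-\theta_{i-1}$, the map $u\mapsto u-\theta_0\,du$ identifies the degree zero part of $A[\eta_1,\dots,\eta_m]$ with $\mathsf D^mA$. Thus $\mathsf D^mA$ is $A^0$ tensored with a Weil algebra, and manifolds have points with values in it.

For a Lie ∞-groupoid $Z$, define
$$Z[A]=\operatorname{Tot}Z(\mathsf D^\bullet A).$$
A $q$-simplex is a family of simplicial maps $\Delta^m\times\Delta^q\to Z(\mathsf D^mA)$, natural in $[m]$. Vertices are the descent data of [Še, DS], and edges are gauge transformations. If $A$ is concentrated in degree zero, then $Z[A]=Z(A)$.

We quote the following theorem [Še, LRWZ, CH].

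> **Representability.** There is an NQ-manifold $\mathsf TZ$ with body $Z_0$, natural in $Z$, such that dg maps $\mathcal O(\mathsf TZ)\to A$ correspond naturally to vertices of $Z[A]$. Its tangent complex along $Z_0$ is the normalized complex of $TZ|_{Z_0}$.

For a Lie ∞-group, $\operatorname{Lie}X$ is defined by $CE(\operatorname{Lie}X)=\mathcal O(\mathsf TX)$. If $X$ is a Lie n-group, it is a Lie n-algebra.

We also use [H, §2]: if $S\subset S'$ are finite contractible simplicial sets, then $Z(S')\to Z(S)$ is a surjective submersion of manifolds. A map of Lie ∞-groupoids is a *Kan fibration* if its relative horn maps, in degrees at least 1, are surjective submersions.

## 3. A non-abelian Poincaré lemma

In this section $A=\Omega_{a,b}$ and $R=\Omega_{a,0}\subset A$.

**Lemma 2.** A Kan fibration $Y\to Z$ of Lie ∞-groupoids induces a Kan fibration $Y[A]\to Z[A]$. The map $Z[A]\to Z(A^0)$ is a Kan fibration. Moreover, $Z[A]$ is the stalk of the presheaf $(U,M)\mapsto Z[\Omega_{U,M}]$.

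*Proof.* For $m\ge1$, the matching map $\mathsf D^mA\to M^m$ is surjective, as for any cosimplicial abelian group [BK, X.4]. Its kernel is $A^m\eta_1\cdots\eta_m$. Taking points of a manifold commutes with the finite limit of local $C^\infty$-rings that defines $M^m$.

A submersion is locally a projection $N\times\mathbb R^d\to N$. So an $M^m$-point of its source and a compatible $\mathsf D^mA$-point of its target have a common lift. A surjective submersion is also surjective on $A^0$-points, since these are germs.

Applying these two facts to the relative horn maps shows that $Y(\mathsf D^\bullet A)\to Z(\mathsf D^\bullet A)$ is a Reedy fibration. This gives the first claim and, applied to $Z\to*$, the second. The matching maps are isomorphisms for $m>b$. Hence Tot is a finite limit and commutes with passage to germs. ∎

Let $\operatorname{Dec}Z$ be the Lie ∞-groupoid with $(\operatorname{Dec}Z)_m=Z(\Delta^0\star\Delta^m)=Z_{m+1}$. Forgetting the cone point gives a Kan fibration $d_0:\operatorname{Dec}Z\to Z$, which is a submersion in each degree. Evaluating at the cone point gives $v:\operatorname{Dec}Z\to Z_0$. The maps $\Delta^1\times\Delta^m\to\Delta^0\star\Delta^m$ give a simplicial homotopy between $d_0$ and the composite $\operatorname{Dec}Z\to Z_0\to Z$.

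**Lemma 3.** For every Lie ∞-groupoid $Z$, the map $\pi_0Z[R]\to\pi_0Z[A]$ is surjective.

*Proof.* We first show that every dg map $\phi:\mathcal O(\mathsf TZ)\to A$ extends to $\mathcal O(\mathsf T\operatorname{Dec}Z)$. Normalization is exact, so $\mathsf T\operatorname{Dec}Z\to\mathsf TZ$ is surjective on tangent complexes. Hence local coordinates $x$ on $\mathsf TZ$ extend to local coordinates $(x,y)$ on $\mathsf T\operatorname{Dec}Z$. Write $Q$ for the differential.

We induct on $b$. For $b=0$, the map $\phi$ is a germ of a map to $Z_0$, and we lift it by the degeneracy $s_0$.

For $b>0$, let $t$ be the last coordinate of $\mathbb R^b$ and let $\iota$ be contraction with $\partial_t$. By induction there is an extension $\psi_0$ over $t=0$. Define a map of graded $C^\infty$-algebras $\psi$ by $\psi(x)=\phi(x)$ and
$$\iota\psi(y)=0,\qquad\partial_t\psi(y)=\iota\psi(Qy),\qquad\psi(y)|_{t=0}=\psi_0(y).$$
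Only the finitely many $y$ of degree less than $b$ contribute. So this is a finite system of smooth ordinary differential equations, with parameters, for the coefficients of the forms $\psi(y)$. It has a solution as a germ.

The defect $\delta=d\psi-\psi Q$ is a derivation along $\psi$. It satisfies $\delta(x)=0$, $\iota\delta(y)=0$ and $d\delta=-\delta Q$. Cartan's formula gives
$$\partial_t\delta(y)=\iota\, d\delta(y)=-\iota\,\delta(Qy).$$
By the chain rule, this is a homogeneous linear system for the $\delta(y)$. Its initial value is zero because $\psi_0$ is a dg map. Thus $\delta=0$, and $\psi$ is the required extension.

So every vertex $\phi$ of $Z[A]$ equals $d_0\psi$ for a vertex $\psi$ of $(\operatorname{Dec}Z)[A]$. The simplicial homotopy joins $\phi$ to $v\psi\in Z_0[A]$. A vertex of $Z_0[A]$ is a germ $f$ of a map to $Z_0$ with $f-\theta_0df=f-\theta_1df$ in coordinates. This means $df=0$, so it comes from $Z_0[R]$. ∎

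For $z\in Z_0$, put $P_zZ=v^{-1}(z)$. This Lie ∞-groupoid is simplicially contractible, and $d_0:P_zZ\to Z$ is a Kan fibration. Let $\operatorname{Loop}_zZ$ be its fibre over $z$.

**Lemma 4.** $\operatorname{Loop}_zZ$ is a Lie ∞-groupoid, and $(\operatorname{Loop}_zZ)[A]$ is the fibre of $(P_zZ)[A]\to Z[A]$.

*Proof.* Let $s,t:Z_1\to Z_0$ be the source and target. Let $c(g)$ be the corank of $(s,t)$ at $g\in Z_1$. Since $s$ is a submersion, $c(g)$ is also the corank of $t$ restricted to the $s$-fibre through $g$.

Consider the vertex map $Z_2\to Z_0^3$ at a 2-simplex. It factors through the submersion onto any of the three horn spaces. Since $s$ and $t$ are submersions, its corank is the sum of $c$ over the two edges of that horn. The three sums agree, so $c$ has the same value on all three edges.

Any two edges with source $z$ lie in a common 2-simplex. Hence $t:s^{-1}(z)\to Z_0$ has constant corank, and so is linear in suitable local coordinates. Its fibre $(\operatorname{Loop}_zZ)_0$ is therefore a manifold, and it is also the fibre on points with values in our $C^\infty$-rings.

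The map $(\operatorname{Loop}_zZ)_m\to(\operatorname{Loop}_zZ)_0$ is a base change of the surjective submersion $(P_zZ)_m\to(P_zZ)_0\times_{Z_0}Z_m$. So the same conclusions hold in every degree. The horn maps of $\operatorname{Loop}_zZ$ are base changes of the relative horn maps of $P_zZ\to Z$. ∎

**Proposition 5.** For every Lie ∞-group $X$, the map $X[R]\to X[A]$ is a weak equivalence.

*Proof.* The space $X[R]$ is reduced, so $X[A]$ is connected by Lemma 3. Lemmas 2 and 4 give natural bijections
$$\pi_kX[A]\cong\pi_0(\operatorname{Loop}^kX)[A],$$
and likewise for $R$. By Lemma 3, the map is surjective on every $\pi_k$. It is injective because $R\to A$ has a retraction. ∎

## 4. Integration, and the proof of Theorem A(2)

Put $\mathcal E_m(U)=\Omega_{U,\mathbb A^m}$, and define
$$\textstyle(\int L)(U)_m=\operatorname{Hom}_{\rm cdga}(CE(L),\mathcal E_m(U)).$$

For a Lie group $G$ with Lie algebra $\mathfrak g$, a fibrewise flat connection on $U\times\mathbb A^m$ has the form $g^{-1}dg$. The map $g$ is unique up to left multiplication by $C^\infty(U,G)$. Therefore
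$$\textstyle\int\mathfrak g=G\backslash\Pi G\simeq\operatorname{fib}(NG\to\Pi NG)=\widetilde{NG}.\tag{2}$$

For a simplicial presheaf $Z$, let $\mathcal A(Z)=\operatorname{Hom}(Z,\mathcal E_\bullet)$ be its algebra of forms. Maps $Z\to\int K$ are cdga maps $CE(K)\to\mathcal A(Z)$. Given such a map and a finite-dimensional $H_0K$-module $W$, put
$$\mathcal A(Z;W)=\mathcal A(Z)\otimes_{CE(K)}CE(K;W).$$
We use the projective model structure on simplicial presheaves, with objectwise weak equivalences.

**Lemma 6.** On presheaves over $\int K$, the functor $\mathcal A(-;W)$ sends colimits to limits, cofibrations to surjections, and trivial cofibrations to surjective quasi-isomorphisms.

*Proof.* The first claim is clear, so it suffices to treat the generating maps. Over $U\times\Delta^m$, the twisting connection is $g^{-1}dg$, with $g$ valued in the simply connected group of $H_0K$. Multiplication by $g$ removes the twist.

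The simplicial ring $(\Omega^{\rm pol}_\bullet)^0$ has $\pi_0=0$, so every simplicial module over it is contractible. In particular each $\mathcal E^k_\bullet(U)$ is contractible, and forms extend from $\partial\Delta^m$ to $\Delta^m$.

Each complex $\mathcal E_m(U)$ resolves $C^\infty(U)$. The simplicial de Rham theorem [FHT, §10] then gives $H^*\mathcal A(U\times S)=H^*(S;C^\infty(U))$ for simplicial sets $S$. This handles the horn inclusions. ∎

The derived functor $R\mathcal A(-;W)$ therefore sends homotopy colimits to homotopy limits. With trivial coefficients it computes the cohomology of the sheaf of smooth functions.

**Lemma 7.**

(a) $\int$ is a simplicial functor to pointed simplicial presheaves. In particular, it sends quasi-isomorphisms to objectwise equivalences.

(b) $\Pi\int L\simeq*$.

(c) An elementary extension induces an objectwise Kan fibration $\int K'\to\int K$, with fibre $\int V[r-1]\simeq B^rV$.

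(d) $\int L$ is objectwise Kan and is a sheaf. Its $\pi_1$ is represented by the simply connected group of $H_0L$.

*Proof.* (a) Take a $q$-simplex of $\operatorname{Map}(K,L)$, an $m$-simplex of $\int K$, and a map $[m]\to[q]$. They determine the composite $CE(L)\to CE(K)\otimes\Omega^{\rm pol}_q\to\mathcal E_m(U)$.

(b) Scaling $\mathbb A^m$ towards a vertex gives a smooth contraction of the presheaf $(\int L)_m$. Now use that $\Pi$ preserves colimits.

(c) A lift of a simplex is a $V$-valued $r$-form $\beta$ with $d\beta=c$, for the twisted differential. Given $\beta$ on a horn, extend it to a form $\beta'$ on the simplex. Then $d\beta'-c$ is a cocycle in the kernel of restriction to the horn. That kernel is acyclic by Lemma 6, so $\beta'$ can be corrected.

The fibre consists of closed $V$-valued $r$-forms. The exact sequences $0\to\mathcal E^k_{\rm cl}\to\mathcal E^k\to\mathcal E^{k+1}_{\rm cl}\to0$ identify it with $B^rV$. By Stokes' theorem, the identification is integration over the $r$-simplex, up to sign.

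(d) An acyclic abelian factor integrates to a contractible simplicial vector space, so we may assume $L$ minimal. The Kan property and the value of $\pi_1$ follow from (2) and (c).

Sheafification is left exact. So in an objectwise fibre sequence with objectwise connected base, the total space is a sheaf whenever the base and fibre are. Apply this to $\Pi G\to\int\mathfrak g\to NG$, then to each step of the tower, and pass to the limit. ∎

*Remark.* The papers [H, RW] use forms of finite differentiability on compact simplices. Restriction of forms maps our $\int L$ to theirs. For minimal $L$, both are limits of corresponding towers of fibrations [H, §§5–6]. On the fibres, restriction is an equivalence between two models of $B^rV$. On the base, it comes from the equivalence between two singular complexes of $G$. Thus the two versions agree in $\mathbf H$.

**Proof of Theorem A(2).** Consider the following maps of presheaves in $(U,M)$:
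$$X(U)\longrightarrow E(U,M):=X[\Omega_{U,M}]\longrightarrow X(U\times M).$$
Let $F$ be the strict fibre of the second map. By Lemma 2 it is the stalkwise homotopy fibre. By Proposition 5 the first map is a stalkwise equivalence. Applying $\Sigma$ to the composite gives $X\to\Pi X$. Lemma 1 therefore gives a natural equivalence $\Sigma F\simeq\widetilde X$.

Let $F_q$ be the presheaf of $q$-simplices of $F$. By representability, $\Sigma F_0=\int\operatorname{Lie}X$. It remains to show that $\Sigma F_0\to\Sigma F$ is an equivalence. It suffices to show this for each degeneracy map $\Sigma F_0\to\Sigma F_q$.

Let $X^{[q]}_m$ be the space of maps $\Delta^m\times\Delta^q\to X$ that are trivial on $\operatorname{sk}_0\Delta^m\times\Delta^q$. It is a fibre of the submersion
$$X(\Delta^m\times\Delta^q)\to X\big(\Delta^m\times\{0\}\cup\operatorname{sk}_0\Delta^m\times\Delta^q\big)=X_m\times X_q^{m+1}\to X_q^{m+1},$$
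and so is a manifold. The space $X^{[q]}_0$ is a point. For $m\ge2$, the horn maps of $X^{[q]}$ are base changes of $X(\Delta^m\times\Delta^q)\to X(\Lambda^m_i\times\Delta^q)$. Thus $X^{[q]}$ is a Lie ∞-group.

By the definition of Tot, $F_q(U,M)$ is the set of vertices of $X^{[q]}[\Omega_{U,M}]$. Hence $\Sigma F_q=\int\operatorname{Lie}X^{[q]}$.

Evaluation at $0\in\Delta^q$ is a retraction $X^{[q]}\to X$ of the degeneracy map. On tangent spaces at the base point it is a trivial Kan fibration of simplicial vector spaces, because
$$\partial\Delta^m\times\Delta^q\cup\Delta^m\times\{0\}\subset\Delta^m\times\Delta^q$$
is anodyne. So $\operatorname{Lie}X\to\operatorname{Lie}X^{[q]}$ is a quasi-isomorphism. Lemma 7(a) completes the proof. ∎

## 5. The cohomology of an integral

**Proposition 8.** Let $K\in\mathcal L$, let $W$ be a finite-dimensional $H_0K$-module, and let $U\in\mathrm{Cart}$. The tautological map
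$$\textstyle C^\infty(U)\otimes CE(K;W)\longrightarrow R\mathcal A(U\times\int K;W)$$
is a quasi-isomorphism.

*Proof. Step 1: $K=\mathfrak g$ is a Lie algebra.* For manifolds $S$ and $N$, pullback of forms gives a quasi-isomorphism $\Omega_{S,N}\to R\mathcal A(S\times\Pi N)$. Indeed, both sides satisfy descent for a good cover of $N$, and both resolve $C^\infty(S)$ when $N=\mathbb R^d$.

Let $G$ be the simply connected group of $\mathfrak g$, with Maurer–Cartan form $\vartheta$. The action in (2) is free, so $\int\mathfrak g\simeq\operatorname{hocolim}_p(G^p\times\Pi G)$. On $G$, the connection $\vartheta$ on $W$ is gauge trivial. Hence
$$\textstyle R\mathcal A(U\times\int\mathfrak g;W)\simeq\operatorname{Tot}_p\big(\Omega_{U\times G^p,\,G}\otimes W,\ d+\vartheta\big).$$
In the left-invariant frame, the part of form degree $k$ is
$$C^\infty(U\times G^\bullet\times G)\otimes\Lambda^k\mathfrak g^*\otimes W.$$
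The nerve of the action of $G$ on itself has an extra degeneracy. So this complex resolves $C^\infty(U)\otimes CE^k(\mathfrak g;W)$, which proves the claim.

*Step 2: a Hirsch lemma.* Suppose the proposition holds for $V[r-1]$ with trivial coefficients and all $U$. Let $K'\to K$ be an elementary extension with kernel $V[r-1]$. For cofibrant $Z$ over $\int K$, put $Z'=Z\times_{\int K}\int K'$. We claim that
$$\mathcal A(Z;W)\otimes_{CE(K)}CE(K')\longrightarrow R\mathcal A(Z';W)\tag{3}$$
is a quasi-isomorphism.

Filter the left side by polynomial degree in $V^*$. The filtration is finite in each total degree. Its $s$-th graded piece is $\mathcal A(Z;W\otimes S^s(V^*))$, shifted up by $rs$. So the left side has the properties listed in Lemma 6, and it sends homotopy colimits in $Z$ to homotopy limits.

The right side does too. Indeed, $Z'$ is a homotopy pullback by Lemma 7(c), and homotopy pullback preserves homotopy colimits of presheaves.

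Every $Z$ is a homotopy colimit of representables, so we may take $Z=U$. The map $U\to\int K$ is trivial, because $\int K$ is reduced. Then (3) is the hypothesis tensored with $W$.

*Step 3: $K=V[r-1]$, with trivial coefficients.* The case $r=1$ is contained in Step 1. Suppose the claim holds for $V[r-1]$. Take $K=V[r]$, and let $K'$ be its acyclic elementary extension by $V[r-1]$. Let $Z$ be a cofibrant replacement of $U\times\int K$. Then $Z'\simeq U$.

Let $C$ be the cone of $C^\infty(U)\otimes CE(K)\to\mathcal A(Z)$. By (3), the complex $C'=C\otimes_{CE(K)}CE(K')$ is acyclic.

The complex $C$ is bounded below. Suppose its lowest nonzero cohomology lies in degree $i$. The filtration shows that $C'/C$ has no cohomology below degree $i+r$. Then $H^iC\cong H^iC'=0$, a contradiction. So $C$ is acyclic.

*Step 4: general $K$.* We may assume $K$ minimal. Steps 1–3 prove the proposition for each $K^{(j)}$ by induction on $j$. In the inductive step one uses (3), the filtration, and the previous case with coefficients $W\otimes S^s(V^*)$.

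The map $\int K\to\int K^{(j)}$ is bijective on simplices of dimension at most $j$, so it is objectwise $j$-connected. Up to equivalence, its product with $U$ is therefore obtained by attaching cells $U'\times\Delta^m$ with $m>j$. The relative cohomology of such a cell lies in degree $m$. Thus the map induces an isomorphism on the cohomology of $R\mathcal A(-;W)$ in degrees below $j$.

The same holds for $CE(K^{(j)};W)\to CE(K;W)$. Letting $j$ grow finishes the proof. ∎

## 6. Proof of Theorem A(1) and A(3)

Fix $K,L\in\mathcal L$, with $L$ minimal. Factor $*\to\int K$ as a cofibration $*\to Z$ followed by a trivial fibration. By Lemma 7(d), the simplicial set $\underline{\operatorname{Hom}}_*(Z,\int L)$ computes $\operatorname{Map}_*(\int K,\int L)$. We must show that
$$\textstyle\operatorname{Map}(K,L)\longrightarrow\underline{\operatorname{Hom}}_*(Z,\int L)\tag{4}$$
is an equivalence. Both sides are limits of towers of Kan fibrations indexed by the $L^{(j)}$. So it suffices to treat each $L^{(j)}$, by induction on $j$.

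*The case of a Lie algebra $\mathfrak g$.* The left side of (4) is the discrete set $\operatorname{Hom}(H_0K,\mathfrak g)$. Let $G_K$ and $G$ be the corresponding simply connected groups. By (1), (2) and Lemma 7, the right side is
$$\textstyle\operatorname{Map}_*(\int K,NG)\simeq\operatorname{Hom}(\pi_1\int K,G)=\operatorname{Hom}(G_K,G).$$
Under these identifications, (4) is the classical integration of homomorphisms, which is bijective.

*The inductive step.* Let $L^{(j+1)}\to L^{(j)}$ be defined by a $V$-valued cocycle $c$ of degree $r+1$. Fix a vertex $f:K\to L^{(j)}$. It suffices to compare the fibres over $f$. Put
$$C_q=CE^+(K;V)\otimes\Omega_q^{\rm pol},\qquad C'_q=\ker\big(\mathcal A(Z\times\Delta^q;V)\to\mathcal A(*\times\Delta^q;V)\big),$$
where $H_0K$ acts on $V$ through $f$. The $q$-simplices of the two fibres are the solutions of $d\beta=f^*c$ of degree $r$ in $C_q$ and in $C'_q$.

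By Proposition 8 and Lemma 6, each map $C_q\to C'_q$ is a quasi-isomorphism. So one fibre is empty exactly when the other is. If they are nonempty, they are torsors under the simplicial groups of cocycles $Z^rC_\bullet$ and $Z^rC'_\bullet$.

Each $C^k_\bullet$ and $C'^k_\bullet$ is contractible, being a module over $(\Omega^{\rm pol}_\bullet)^0$. Use the exact sequences for cocycles and coboundaries,
$$0\to Z^k\to C^k\to B^{k+1}\to0,\qquad0\to B^{k+1}\to Z^{k+1}\to H^{k+1}\to0,$$
starting from $Z^0=H^0$. By induction on $k$, the map $Z^kC_\bullet\to Z^kC'_\bullet$ is a weak equivalence. So the fibres are equivalent, which proves A(1).

For A(3), combine (1), Lemma 7(b), A(2) and A(1):
$$\textstyle\operatorname{Map}_*(\int K,X)\simeq\operatorname{Map}_*(\int K,\widetilde X)\simeq\operatorname{Map}_*(\int K,\int\operatorname{Lie}X)\simeq\operatorname{Map}(K,\operatorname{Lie}X).\qquad∎$$

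## 7. Proof of Theorem B

We quote two results of [RW, §1]. For every $L\in\mathcal L$, some finite-dimensional Lie ∞-group is weakly equivalent to $\int L$. If $L$ is a Lie n-algebra with $P(L)$ discrete, some finite-dimensional Lie n-group is weakly equivalent to $\tau_{\le n}\int L$.

**(1)** If $X$ is contractible, then $X\simeq\widetilde X\simeq\int\operatorname{Lie}X$. Conversely, $\int L$ is presented by a Lie ∞-group, which is contractible by Lemma 7(b). Now apply A(1).

**(2)** The map $\widetilde X\to X$ has n-connected fibres, and $Y$ is an n-truncated stack. Hence
$$\operatorname{Map}_*(X,Y)\simeq\operatorname{Map}_*(\widetilde X,Y)\simeq\operatorname{Map}(\operatorname{Lie}X,\operatorname{Lie}Y).$$

**(3)** Take $L$ minimal, and put $V=L_{n-1}$ and $\mathfrak g=L_0$. By Lemma 7(c), the fibre of $\int L\to\int\mathfrak g$ is objectwise n-truncated, with $\pi_n$ represented by $V$. By (2), $\pi_i\int\mathfrak g$ is the constant presheaf $\pi_iG$ for $i\ge2$. So $\pi_i\int L=\pi_iG$ for $i>n+1$, and there is an exact sequence
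$$\textstyle0\to\pi_{n+1}\int L\to\pi_{n+1}G\xrightarrow{\ \partial_n\ }V\to\pi_n\int L.\tag{5}$$
The connecting map here is Henriques' $\partial_n$.

*Necessity.* Suppose $L\simeq\operatorname{Lie}Y$ for a Lie n-group $Y$. By A(2) there is a fibre sequence $\Gamma Y\to\int L\to Y$. Since $\pi_{n+1}Y=0$, the kernel of $\pi_n\int L\to\pi_nY$ is the constant sheaf $\pi_n\Gamma Y$.

Uniqueness of horn fillers identifies $\pi_nY$ with the subsheaf of $Y_n$ of simplices with trivial boundary. So the homomorphism $V\to\pi_n\int L\to\pi_nY$ is given by a smooth map $h:V\to Y_n$. The set $h^{-1}(*)$ is a closed subgroup of $V$ containing $P(L)$.

Let $\gamma:\mathbb R\to V$ be a linear map with image in $h^{-1}(*)$. Its class in $(\pi_n\int L)(\mathbb R)$ is a section of the constant sheaf $\pi_n\Gamma Y$. This section vanishes at $0$, so it is zero. By (5), $\gamma$ comes from the constant sheaf $\pi_{n+1}G$, and hence $\gamma=0$.

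A closed subgroup of $V$ containing no line is discrete. Thus $P(L)$ is discrete.

*Sufficiency.* Suppose $P(L)$ is discrete, and let $X\simeq\tau_{\le n}\int L$ be a Lie n-group. By the computation above, the groups $\pi_i(\int L)(U)$ for $i>n$ do not depend on $U$. Hence the fibre $F$ of $\int L\to X$ is a constant, n-connected stack.

By Lemmas 1 and 7(b), applying $\Pi$ gives a fibre sequence $F\to*\to\Pi X$. So $\Gamma X\simeq F$, and $X$ is n-connected. The induced map $\int L\to\widetilde X$ over $X$ is an equivalence on fibres, and hence an equivalence. Theorem A now gives $\operatorname{Lie}X\simeq L$.

Together with (2), this proves the stated equivalence of ∞-categories. ∎

The connectivity in (2) cannot be lowered. The Lie n-group $B^nU(1)$ is $(n-1)$-connected, and the identity of $\mathbb R[n-1]$ does not integrate to a map $B^nU(1)\to B^n\mathbb R$.

## 8. Central extensions and the string 2-group

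To fix normalizations, we first identify the equivalence of A(2) in two cases.

For $X=NG$, the space $X[A]$ is the nerve of the groupoid of flat connections and gauge transformations. So the equivalence is (2).

For $X=B^rV$, note that the normalized complex of $\mathsf D^\bullet A$ consists of the spaces $A^m\eta_1\cdots\eta_m$, with differential $\pm d$. Thus $X[A]$ corresponds under Dold–Kan to
$$(A^0\to\dots\to A^{r-1}\to A^r_{\rm cl})\otimes V.$$
The equivalence of A(2) is then the iterated connecting map of the de Rham resolution. Up to sign, it is the integration over the simplex of Lemma 7(c). The coordinate on $\operatorname{Lie}B^rV$ is the coefficient of $\eta_1\cdots\eta_r$. For $r=2$ this is the coordinate $\psi$ of [DS].

**Proof of Theorem C.** The fibre sequence $B^{n+1}\mathfrak t\to B^{n+1}T\to K(\Lambda,n+2)$ identifies the ∞-connected cover of $B^{n+1}T$ with $B^{n+1}\mathfrak t\simeq\int\mathfrak t[n]$. Lemma 1 gives a fibre sequence
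$$\textstyle\widetilde{X_\lambda}\longrightarrow\int\mathfrak g\xrightarrow{\ \widetilde\lambda\ }\int\mathfrak t[n].$$
By A(1), $\widetilde\lambda\simeq\int\nu$ for a cocycle $\nu\in CE^{n+1}(\mathfrak g;\mathfrak t)$. Let $\mathfrak g_\nu$ be the corresponding elementary extension.

The presheaf $\int\mathfrak g_\nu$ is the pullback along $\int\nu$ of the fibration $d:\mathcal E^n\otimes\mathfrak t\to\mathcal E^{n+1}_{\rm cl}\otimes\mathfrak t$, whose total space is contractible. So $\widetilde{X_\lambda}\simeq\int\mathfrak g_\nu$, and Theorem A gives $\operatorname{Lie}X_\lambda\simeq\mathfrak g_\nu$.

This equivalence is compatible with the maps induced by $B^nT\to X_\lambda\to NG$. By the two cases above, it respects the identifications of homology, up to a universal sign on $\mathfrak t$. We absorb that sign into $\nu$.

It remains to identify $\nu$. The fibre sequence $\Gamma Y\to\widetilde Y\to Y$ is natural in $Y$. So the two composites
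$$\textstyle\Pi G\to\int\mathfrak g\xrightarrow{\ \widetilde\lambda\ }B^{n+1}\mathfrak t,\qquad\Pi G\xrightarrow{\ \Gamma\lambda\ }K(\Lambda,n+1)\to B^{n+1}\mathfrak t$$
agree, up to the sign convention for loops. The first is the de Rham class of the left-invariant form $\nu$ on $G$. The second is the image of $\sigma(\lambda)$ in $H^{n+1}(G;\mathfrak t)$.

For compact connected $G$ we have $H^*(\mathfrak g;\mathfrak t)\cong H^*(G;\mathfrak t)$. Hence $\nu$ is cohomologous to $\pm\mu$. Cohomologous cocycles give extensions that are isomorphic by a map inducing the identity on $\mathfrak g$ and $\mathfrak t$. ∎

**Proof of Corollary D.** The suspension $H^4(BG;\mathbb Z)\to H^3(G;\mathbb Z)$ is an isomorphism, so $\sigma(\lambda)$ is $\ell$ times a generator. The group $H_3(G;\mathbb Z)$ is generated by the subgroup $SU(2)$ of a long root. On its Lie algebra, the form $\langle x,y\rangle=-(x,y)/2h^\vee$ equals $-\operatorname{tr}(xy)$.

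On the imaginary unit quaternions we have $\langle\mathbf i,[\mathbf j,\mathbf k]\rangle=4$, and the unit 3-sphere has volume $2\pi^2$. So the 3-form $\langle x,[y,z]\rangle$ has period $8\pi^2$. Theorem C gives
$$\mu_3(x,y,z)=\pm\frac{\ell}{8\pi^2}\langle x,[y,z]\rangle,$$
which is the stated value of $k$.

Now let $\ell=1$. By Lemma 1, $|X_\lambda|$ is the fibre of a generator $BG\to K(\mathbb Z,4)$. So $X_\lambda$ is 3-connected, and uniqueness follows from Theorem B(3).

Let $\mathfrak s=\mathfrak g_\mu$, so that $CE(\mathfrak s)=CE(\mathfrak g)[b]$ with $db=\mu$. For any finite-dimensional $\mathfrak g$-module $V$, filter $CE(\mathfrak s;V)$ by degree in $b$. Since $\mathfrak g$ is simple, the first page is $(H^*(\mathfrak g)\otimes V^{\mathfrak g})[b]$. In degrees 2 and 3 it consists of $bV^{\mathfrak g}$ and $\mu V^{\mathfrak g}$, and the differential maps the first isomorphically onto the second. Therefore
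$$H^2(\mathfrak s;V)=H^3(\mathfrak s;V)=0.$$

The minimal model $L$ of $\operatorname{Lie}Y$ is an elementary extension of $\mathfrak h=H_0\operatorname{Lie}Y$ by some $V[1]$. As in Section 6, the fibres of $\operatorname{Map}(\mathfrak s,L)\to\operatorname{Hom}(\mathfrak g,\mathfrak h)$ are spaces of primitives of a 3-cocycle. They are nonempty because $H^3$ vanishes, and connected because $H^2$ vanishes. Theorem B(2) gives the claimed bijection. ∎
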